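\documentclass[pre,aps]{revtex4}
\usepackage{amsmath,amsfonts,bm}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\Wi}{\mathrm{Wi}}

\begin{document}

\title{Exact tumbling time statistics of a finitely extensible polymer in strong shear flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the tumbling of a dumbbell of finite maximal length in a linear shear flow. The spring law is arbitrary, and thermal noise and a random velocity gradient act together. We prove that at large shear rate $s$ the tumbling time has a limiting distribution on the scale $s^{-2/3}$. This distribution does not depend on the spring law and has a purely exponential tail. The mean tumbling time and the elongation distribution are found explicitly for every ratio of the two noises, and the known frequency of a rigid polymer is recovered as a limiting case. For thermally driven polymers we obtain the exact Laplace transform of the whole distribution, for both the angle-based and the elongation-based tumbling time.
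\end{abstract}
\maketitle

\section{Introduction}

Fluorescence microscopy shows that a DNA molecule in a steady shear flow never settles into one conformation. It stretches along the flow, collapses when a fluctuation tilts it the wrong way, and stretches again, often with its ends exchanged~\cite{SBC,STSC}. The time between such events is random, and its distribution has been measured~\cite{GS}.

Puliafito and Turitsyn~\cite{PT} studied this tumbling time in two idealized models. For a thermally driven linear dumbbell they argued that its probability density function (PDF) tends to a universal form at large Weissenberg number $\Wi$, with an exponential tail on the scale of the relaxation time. They measured this form numerically and left its calculation open. For a rigid polymer in a random flow without thermal noise they tested the theory of Refs.~\cite{CKLT,T}, in which the angle obeys a closed equation and the mean frequency is explicit. Das and Sabhapandit~\cite{DS} later computed the tail exponent of a linear chain in the independent interval approximation.

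A linear dumbbell of equilibrium size $R_0$ stretches to a length of order $R_0\Wi$. It therefore describes a molecule of contour length $L$ only for $\Wi\ll L/R_0$, and the true large-$\Wi$ limit is nonlinear. This regime has been explored by simulations of the FENE dumbbell~\cite{CPT}, by scaling arguments which give a frequency proportional to $\Wi^{2/3}$~\cite{STSC}, and by a Gaussian model in which the length is constrained on average~\cite{W}. We know of no published exact result for the tumbling time of a flexible, finitely extensible molecule.

Our aim is to solve the strong shear limit for the dumbbell without linearizing the spring and without dropping either noise. There are four results.
\begin{enumerate}
\item[(i)] The tumbling time has a limiting distribution which is the same for all finitely extensible springs, eq.~\eqref{eq:universal}.
\item[(ii)] Its mean is given by eq.~\eqref{eq:mean} for any ratio of thermal to chaotic noise.
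\item[(iii)] For thermal noise alone, its Laplace transform is given by eqs.~\eqref{eq:law} and \eqref{eq:u}.
\item[(iv)] For any noise ratio, its tail is a pure exponential, eq.~\eqref{eq:tail}.
\end{enumerate}
The main tools are the half-line solutions for a randomly accelerated particle, due to McKean~\cite{McK}, Marshall and Watson~\cite{MW} and Burkhardt~\cite{B93,Brev}.

Sec.~\ref{sec:basic} defines the model and derives the limiting dynamics. Sec.~\ref{sec:stat} gives its stationary state and the mean tumbling time. The full distribution for thermally driven polymers is computed in sec.~\ref{sec:therm}, and the tail in the general case is treated in sec.~\ref{sec:tail}.

\section{Basic relations and strong shear limit}\label{sec:basic}

The end-to-end vector obeys the dumbbell equation~\cite{book}
\begin{equation}\label{eq:main}
\dot R_i=s\,\delta_{ix}R_y+\sigma_{ij}R_j-\gamma f(R/L)R_i+\sqrt{2\gamma R_0^2/3}\;\xi_i .
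\end{equation}
Here $\gamma$ is the relaxation rate, $\Wi=s/\gamma$, and $\bm\xi$ is a unit white noise. The random gradient is Gaussian and independent of $\bm\xi$, with
\[
\langle\sigma_{ij}(t)\sigma_{kl}(t')\rangle=D\,\delta(t-t')(4\delta_{ik}\delta_{jl}-\delta_{il}\delta_{kj}-\delta_{ij}\delta_{kl}),\qquad D\ge0 .
\]
The It\^o and Stratonovich readings of \eqref{eq:main} coincide. The model of Ref.~\cite{PT} has $f=1$ and $L=\infty$.

We assume that $f\ge0$ is bounded on every interval $[0,r]$ with $r<1$, and that $R\le L$ at all times. The last condition may be enforced by a divergence of $f$ or by radial reflection at $R=L$. The FENE, worm-like chain and inverse Langevin laws are all included. The polymer is taken in a statistically stationary state.

Define
\begin{equation}
D_*=\frac{\gamma R_0^2}{3L^2}+2D,\qquad \beta=\frac{2D}{D_*}\in[0,1),\qquad
\epsilon=(D_*/s)^{1/3},\qquad \tau_c=(D_*s^2)^{-1/3}.
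\end{equation}
By the strong shear limit we mean $\epsilon\to0$ and $\gamma\tau_c\to0$ at fixed $f$ and $\beta$. It is reached, for instance, when $s\to\infty$ with all other parameters fixed. For $D=0$ the second condition reads $\Wi\gg L/R_0$.

From now on time is measured in units of $\tau_c$, and we write $\bm r=\bm R/L=(x,\epsilon y,z)$. Eq.~\eqref{eq:main} becomes
\begin{equation}\label{eq:scaled}
dx=y\,dt-x\,d\Lambda+\epsilon\,dM_1,\qquad dy=-y\,d\Lambda+dM_2,\qquad dz=-z\,d\Lambda+\epsilon\,dM_3 .
\end{equation}
The continuous nondecreasing process $\Lambda$ contains the spring and the reflection, if any, and $d\Lambda=\gamma\tau_cf(r)\,dt$ while $r<1$. The martingales satisfy $dM_i\,dM_j=C_{ij}dt$ with
\[
C_{ij}=2w(r)\delta_{ij}-\beta r_ir_j,\qquad w(r)=1-\beta+\beta r^2 .
\]
The eigenvalues of this matrix lie between $2(1-\beta)$ and $2$.

\subsection{Limiting dynamics}\label{sec:limit}

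We shall show that $(x,y)$ converges to the solution of
\begin{equation}\label{eq:limit}
dx=y\,dt-x\,d\Lambda,\qquad dy=-y\,d\Lambda+\sqrt{2w(x)}\,dB,\qquad
d\Lambda=(xy)_+\mathbf 1_{|x|=1}\,dt,\qquad |x|\le1,
\end{equation}
where $B$ is a Brownian motion. This motion has two phases. During a \emph{flight}, $|x|<1$, the spring exerts no force. During a \emph{taut period}, say $x=1$ and $y>0$, the length is constant and $dy=-y^2dt+\sqrt2\,dB$. The taut period ends at the point $O=(1,0)$.

The flights take a standard form in the variable
\[
X(x)=\int_0^xw=(1-\beta)x+\beta x^3/3 .
\]
With the clock $dt'=w\,dt$ one has $dX=y\,dt'$ and $dy=\sqrt2\,dB'$, which is the random acceleration process.

Eq.~\eqref{eq:limit} defines a unique strong Markov process. Indeed, $x$ is the Skorokhod reflection of $x_0+\int y\,dt$ in $[-1,1]$, and this map is Lipschitz in the uniform norm~\cite{KLRS}. Without its drift, the equation for $y$ is thus an It\^o equation with a Lipschitz path-dependent coefficient bounded away from zero. The drift is at most $y^2$ in modulus, so Girsanov's theorem gives existence and uniqueness in law up to explosion. Explosion is excluded by the bound \eqref{eq:ybound} below.

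We use the following \emph{stability property} twice. Consider a sequence of processes with
\begin{equation}\label{eq:approx}
x=x_0+\int y\,dt-\int x\,d\Lambda+o_1,\qquad y=y_0-\int y\,d\Lambda+M+o_2,\qquad |x|\le1 .
\end{equation}
Here $x$ and $\Lambda$ are continuous, $\Lambda$ is nondecreasing with $\Lambda(0)=0$, and $M$ is a continuous martingale with $dM^2=V\,dt$, $V\le2$. Suppose that $(x_0,y_0)$ converges in law. Suppose also that
\[
o_1,\qquad o_2,\qquad V-2w(x),\qquad \int\mathbf 1_{|x|\le1-\eta}\,d\Lambda\quad(\text{for each }\eta>0)
\]
tend to zero in probability, uniformly on bounded time intervals. Then the paths $(x,y)$ converge in law to the solution of \eqref{eq:limit}.

To prove this, put $N=M+o_2$. Solving the linear equation for $y$ and integrating by parts gives
\begin{equation}\label{eq:ybound}
y(t)=e^{-\Lambda(t)}y_0+N(t)-\int_0^tN(t')e^{\Lambda(t')-\Lambda(t)}d\Lambda(t'),\qquad
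|y(t)|\le|y_0|+2\sup_{[0,t]}|N| .
\end{equation}
Hence $\sup|y|$ is tight. Inside $|x|\le1-\eta$ the increments of $x$ are those of $\int y\,dt$ up to $o(1)$. The oscillation of $x$ over a time $\Delta t$ is therefore at most $2\eta+\Delta t\sup|y|+o(1)$, and the paths of $x$ are tight. By \eqref{eq:approx}, so are those of $\int x\,d\Lambda$.

On an interval where $x$ oscillates by less than $1$, it cannot visit both $x>1/2$ and $x<-1/2$. The increment of $\Lambda$ on that interval is then at most $2|\int x\,d\Lambda|+o(1)$. It follows that the paths of $\Lambda$, and then of $y$, are tight.

Along a convergent subsequence the Stieltjes integrals converge. The limit solves \eqref{eq:approx} with $o_1=o_2=0$ and $V=2w(x)$, and $\Lambda$ grows only when $|x|=1$. Thus $x$ is the Skorokhod reflection of a $C^1$ path, which forces $d\Lambda=(xy)_+\mathbf 1_{|x|=1}dt$. Uniqueness for \eqref{eq:limit} completes the proof.

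\subsection{Convergence of the stationary state}

To apply this property to \eqref{eq:scaled} we must control the stationary values of $y$ and $z$. Write $[g]=\langle\int_0^1g\,d\Lambda\rangle$. At fixed $\epsilon$ the variables are bounded, and It\^o's formula for $r^2$ shows that $[1]<\infty$. Stationarity of $\langle x^2\rangle$, $\langle y^2\rangle$, $\langle z^2\rangle$ and $\langle y^4\rangle$ gives
\[
[x^2]\le\langle|y|\rangle+\epsilon^2,\qquad [y^2]\le1,\qquad [z^2]\le\epsilon^2,\qquad [y^4]\le3\langle y^2\rangle .
\]
Stationarity of $\langle xy\rangle$ and the Schwarz inequality give
\[
\langle y^2\rangle=2[xy]-\epsilon\langle C_{12}\rangle\le2\big(\langle y^2\rangle^{1/2}+\epsilon^2\big)^{1/2}+\epsilon ,
\]
so $\langle y^2\rangle$ stays bounded. Finally, stationarity of $\langle y^2z^2\rangle$ gives
\[
2(1-\beta)\langle z^2\rangle\le4[y^2z^2]+O(\epsilon)\le4\big([y^4][z^2]\big)^{1/2}+O(\epsilon)=O(\epsilon).
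\]

By \eqref{eq:ybound} and the same bound for $z$, both $\epsilon y$ and $z$ tend to zero uniformly on bounded time intervals. Hence $r-|x|\to0$. It follows that $C_{22}-2w(x)\to0$. It also follows that, with probability tending to one, $d\Lambda\le\gamma\tau_c\sup_{r\le1-\eta/2}f(r)\,dt$ on $|x|\le1-\eta$. The stability property therefore applies along any subsequence on which the initial laws converge, and the limit is a stationary solution of \eqref{eq:limit}.

There is only one such solution. From any state, $y$ has a positive probability of staying above $1$ for a time $2$, and then the process reaches $O$. By the strong Markov property, every ergodic stationary law must equal the time average of a path started at $O$. We conclude that the stationary process $(x,y)$ converges in law to the unique stationary solution of \eqref{eq:limit}.

\subsection{Tumbling times}

For $0\le a<1$ let $\tau_a$ be the duration of a sojourn in $R_x>aL$. The two tumbling times of Ref.~\cite{PT} are of this kind. The angle-based time $\tau_\phi$, which separates zeros of $R_x$, is $\tau_0$. The elongation-based time $\tau_R$ is the duration of a sojourn in $R>aL$ with $a>0$. Since $r-|x|\to0$, it has the same limit as $\tau_a$.

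As noted in~\cite{PT}, at finite $s$ the roughness of $R_x$ produces arbitrarily short sojourns. The meaningful observable is the mean number $N_a(t)$, per unit time, of sojourns longer than $t$. In the limiting process the difficulty disappears. A randomly accelerated particle almost surely never reaches a prescribed position with zero velocity~\cite{McK}, so all crossings of $x=a$ are transversal and isolated.

Near such a path, the number of sojourns longer than $t$ that start in $[0,1]$ is constant, unless a duration equals $t$ or a crossing occurs at time $0$ or $1$. This number is also bounded by $1+1/t$. Convergence in law therefore yields
\begin{equation}\label{eq:universal}
N_a(t)\longrightarrow\nu_a\,\mathrm{Prob}(\tau_a>t)
\end{equation}
at every continuity point $t>0$ of the right-hand side. There $\nu_a$ and $\tau_a$ are the upcrossing rate and the sojourn time of \eqref{eq:limit}. They depend only on $a$ and $\beta$, which proves (i). For sojourns in $R>aL$ the rate is $2\nu_a$.

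\section{Stationary distribution functions}\label{sec:stat}

\subsection{Joint PDF}

Let $k=X(1)=1-2\beta/3$, $\alpha(x)=X(x)/k$ and $\Delta=k^2-X^2$. We introduce the stream function
\begin{equation}\label{eq:Theta}
\Theta(x,y)=(1-\alpha^2)^{-1/6}\,e^{b_1y^3}\,\frac{\Ai(b_2y^2)}{\Ai(0)},\qquad
b_1=\frac{X}{9\Delta},\qquad b_2=\Big(\frac{k}{6\Delta}\Big)^{2/3}.
\end{equation}
The power $-1/6$ is familiar from the splitting probability of the random acceleration process~\cite{BB}. We also set
\[
\Theta_1(y)=\frac{(6k)^{1/6}}{2\sqrt\pi\,\Ai(0)}\,y^{-1/2}e^{-y^3/(18k)},\qquad y>0 .
\]
Up to normalization, the stationary law consists of a density $p$ in $|x|<1$ and a line density $m(|y|)$ on each of the half-lines $x=\pm1$, $\pm y>0$:
\begin{equation}\label{eq:pm}
p=-\frac1y\,\partial_y\Theta,\qquad m(y)=\int_0^ye^{(v^3-y^3)/3}\,\Theta_1(v)\,dv .
\end{equation}

We first check positivity. The integral representation of the Bessel function $K_{1/3}$ gives, for $y>0$,
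\begin{equation}\label{eq:mixture}
\Theta(x,\pm y)=(1-\alpha^2)^{-1/6}\int_1^\infty\varpi(dt)\exp\Big[-\frac{(t\mp\alpha)y^3}{9k(1-\alpha^2)}\Big],\qquad
\varpi(dt)=\frac{2(t^2-1)^{-5/6}}{B(1/6,1/3)}\,dt .
\end{equation}
Hence $p>0$.

Next we check the equation in the interior. Differentiating with respect to $X$, one finds
\[
\partial_X\ln\Delta^{-1/6}=3b_1,\qquad \partial_Xb_1=9b_1^2+4b_2^3,\qquad \partial_Xb_2=12b_1b_2 .
\]
Together with the Airy equation these relations give $\partial_X\Theta=\partial_y(y^{-1}\partial_y\Theta)=-\partial_yp$. One more derivative in $y$ gives the Fokker--Planck equation $y\,\partial_xp=w\,\partial_y^2p$.

It remains to match the fluxes at $x=\pm1$. For $\zeta>0$ one has $\Ai(\zeta)\le e^{-2\zeta^{3/2}/3}/(2\sqrt\pi\zeta^{1/4})$, with asymptotic equality at large $\zeta$. Thus $\Theta\le\Theta_1(|y|)$, and $\Theta\to\Theta_1(y)\mathbf 1_{y>0}$ as $x\to1$. For a smooth, compactly supported test function $\varphi$, integration by parts gives
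\[
\int_{-x_1}^{x_1}dx\int dy\;p\,(y\,\partial_x+w\,\partial_y^2)\varphi=\Big[\int\Theta\,\partial_y\varphi\,dy\Big]_{x=-x_1}^{x=x_1}.
\]
As $x_1\to1$, the upper term tends to $\int_0^\infty\Theta_1\partial_y\varphi(1,y)\,dy$ by dominated convergence. Since $m(0)=0$, the half-line $x=1$ contributes
\[
\int_0^\infty m\,(\partial_y^2-y^2\partial_y)\varphi\,dy=-\int_0^\infty(m'+y^2m)\,\partial_y\varphi\,dy=-\int_0^\infty\Theta_1\,\partial_y\varphi\,dy .
\]
The two terms cancel, and the same happens at $x=-1$.

Thus \eqref{eq:pm} solves the stationary equation weakly on the whole plane. Its mass is finite, as shown below. The drift is integrable, because $\int|y|p\,dy=2\Theta(x,0)$ and $\int y^2m\,dy=\int\Theta_1dy$. The superposition principle~\cite[Theorem 2.5]{Tre} states that a weakly continuous probability solution of a Fokker--Planck equation, with Borel coefficients integrable against it, gives the one-time laws of some solution of the stochastic equation. By uniqueness for \eqref{eq:limit}, the measure \eqref{eq:pm} is the stationary law.

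\subsection{Elongation and angular PDFs}

From \eqref{eq:mixture} the marginal $q(x)=\int p\,dy$ is
\[
q=\frac{\Gamma(2/3)}{(9k)^{1/3}\sqrt{1-\alpha^2}}\int_1^\infty\varpi(dt)\big[(t-\alpha)^{1/3}+(t+\alpha)^{1/3}\big].
\]
We expand in $\alpha$ and use
\[
\binom{1/3}{2n}=\frac{(-1/6)_n(1/3)_n}{(1/2)_n\,n!},\qquad
\int t^{1/3-2n}\,\varpi(dt)=\frac{B(1/6,1/6)}{B(1/6,1/3)}\,\frac{(1/6)_n}{(1/3)_n}.
\]
The resulting series is ${}_2F_1(-\frac16,\frac16;\frac12;\alpha^2)=\cos(\frac13\arcsin\alpha)$. Hence
\begin{equation}\label{eq:q}
q(x)=Q\,\frac{\cos\big(\frac13\arcsin\alpha(x)\big)}{\sqrt{1-\alpha(x)^2}},\qquad Q=2^{2/3}3^{-1/6}\,\Gamma(2/3)\,k^{-1/3}.
\end{equation}
To find the mass $m_0=\int m\,dy$ of a half-line, put $y=vt$ in \eqref{eq:pm} and integrate over $v$ first:
\begin{equation}\label{eq:m0}
m_0=Q\sqrt{\frac{3k}{8}}\int_1^\infty\frac{dt}{\sqrt{t^3-1+1/(6k)}} .
\end{equation}

Let $Z_a=\int_a^1q\,dx+m_0$, so that the total mass is $2Z_0$. The limiting PDFs of the elongation $r=R/L$ and of the scaled angle $\vartheta=R_y/(\epsilon R_x)$ are
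\begin{equation}
P(r)=\frac{q(r)+m_0\,\delta(r-1)}{Z_0},\qquad
P(\vartheta)=\frac1{Z_0}\Big[m(\vartheta)\mathbf 1_{\vartheta>0}+\int_0^1x\,p(x,x\vartheta)\,dx\Big].
\end{equation}
However strong the shear, the polymer is fully stretched only a fraction $m_0/Z_0$ of the time. This fraction is $0.474$ for $\beta=0$ and tends to $0.384$ as $\beta\to1$.

\subsection{Mean tumbling time}

By Rice's formula, upcrossings of $x=a$ with speed in $dv$ occur at the rate $v\,p(a,v)\,dv/(2Z_0)$. The total rate and the PDF of the crossing speed are therefore
\begin{equation}\label{eq:rho}
\nu_a=\frac{(1-\alpha(a)^2)^{-1/6}}{2Z_0},\qquad \rho_a(v)=-\frac{\partial_v\Theta(a,v)}{\Theta(a,0)} .
\end{equation}
Since $\nu_a\langle\tau_a\rangle=\mathrm{Prob}(x>a)=Z_a/(2Z_0)$, we obtain (ii):
\begin{equation}\label{eq:mean}
\langle\tau_a\rangle=Q\,\big(1-\alpha(a)^2\big)^{1/6}
\left[\int_a^1\frac{\cos(\frac13\arcsin\alpha)}{\sqrt{1-\alpha^2}}\,dx+\sqrt{\frac{3k}8}\int_1^\infty\frac{dt}{\sqrt{t^3-1+1/(6k)}}\right].
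\end{equation}

For thermal noise alone, $k=1$ and $\alpha=x$. The first integral is then $\frac32-3\sin(\frac13\arcsin a)$. In dimensional units,
\begin{equation}
\langle\tau_\phi\rangle=\frac{3^{5/6}\Gamma(2/3)}{2^{1/3}}\Big[1+\int_1^\infty\frac{dt}{\sqrt{6t^3-5}}\Big]\tau_c
\simeq\frac{5.106}{\gamma}\Big(\frac{3L^2}{R_0^2}\Big)^{1/3}\Wi^{-2/3}.
\end{equation}

The opposite limit $\beta\to1$ provides an independent check. Here $k=1/3$ and $\alpha=x^3$. For $a=0$, the substitutions $v=\sin(\frac13\arcsin x^3)$ and $8t^3=3v^{-2}-4$ turn the first integral in \eqref{eq:mean} into $\sqrt{3/8}\int_1^\infty(t^3+\frac12)^{-1/2}dt$. Under the further map $t'=(t^3+2)/(3t^2)$ one has
\[
\frac{\sqrt3\,dt}{\sqrt{t^3+1/2}}=\frac{|dt'|}{\sqrt{t'^3-1/2}},
\]
and $t'$ runs from $1$ down to $2^{-1/3}$ and then up to infinity. The bracket in \eqref{eq:mean} thus equals $2^{-1/2}\int_{2^{-1/3}}^\infty(t^3-\frac12)^{-1/2}dt$, which is a Beta function. We find
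\begin{equation}
\langle\tau_\phi\rangle\to2\cdot3^{1/6}\sqrt\pi\,\Gamma(7/6)\,(Ds^2)^{-1/3}\simeq4.976\,\tau_c .
\end{equation}
This is exactly $1/(2\omega)$, where $\omega$ is the rotation frequency of a rigid polymer given in Refs.~\cite{T,PT}. The factor $2$ counts the two flips in a full turn.

\section{Thermally driven polymers}\label{sec:therm}

We now take $D=0$, so that $w=1$, and compute $\langle e^{-\lambda\tau_a}\rangle$ for $\lambda>0$. A sojourn begins with a flight in an interval of length $\ell=1-a$. If this flight ends at $x=a$, the sojourn is over. Otherwise a taut period leads to $O$, and the polymer must then travel from $O$ to $x=a$. We treat these three stages separately. In this section $C$ denotes constants.

\subsection{Taut periods}\label{sec:taut}

Let $h(y)$ be the Laplace transform of the duration of a taut period that starts at $y$. It is the bounded solution of $h''-y^2h'=\lambda h$ with $h(0)=1$. Explicitly,
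\begin{equation}\label{eq:h}
h(y)=\frac{H(y)}{H(0)},\qquad H=\sum_{n\ge0}\lambda^nH_n,\qquad H_0=1,\qquad
H_{n+1}(y)=\int_y^\infty dv\int_v^\infty dv'\,e^{(v^3-v'^3)/3}H_n(v').
\end{equation}
One has $H_1(0)<\infty$. Each $H_n$ is nonincreasing, so induction gives $H_n\le H_1^n/n!$. Hence $H$ is bounded in $y$ and entire in $\lambda$. These formulas hold for every $\beta$, because $w(1)=1$.

\subsection{Flights}

Define, for $F,G>0$,
\begin{gather}
\psi_F(v)=F^{-1/6}\Ai(F^{1/3}v+\lambda F^{-2/3}),\qquad E(F)=e^{-2\lambda^{3/2}/(3F)},\qquad
\mathcal K(F,G)=\frac{E(F)E(G)}{2\pi(F+G)},\notag\\
\chi_v(F)=\psi_F(-v)-\int_0^\infty\mathcal K(F,G)\psi_G(v)\,dG\qquad(v>0).
\end{gather}
We use the scalar product and the operators
\begin{equation}
(g_1,g_2)=\int_0^\infty e^{-\ell F}g_1g_2\,dF,\qquad
(Kg)(F)=\int_0^\infty\mathcal K(F,G)e^{-\ell G}g(G)\,dG,\qquad S=\sum_{n\ge0}K^{2n}.
\end{equation}
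Hilbert's inequality gives $\|K\|\le1/2$. The $n$th term of $S=(1-K^2)^{-1}$ therefore has norm at most $4^{-n}$, for all $\lambda$ and $\ell$. Both $|\psi_F(v)|$ and $|\chi_v(F)|$ are bounded by $CF^{-1/6}$ uniformly in $v$, which justifies the exchanges of integrals in this subsection.

We need three published results on the process $dx=y\,dt$, $dy=\sqrt2\,dB$ with a single boundary. All three are collected in Sec.~II of Ref.~\cite{Brev}.

First, a particle that leaves the boundary with speed $v$ returns almost surely. The joint density of the return speed $y$ and the return time $t$ is~\cite{McK}
\begin{equation}\label{eq:McK}
\mu(v,y,t)=\frac{\sqrt3\,y}{2\pi t^2}\,e^{-(v^2-vy+y^2)/t}\,\mathrm{erf}\sqrt{3vy/t}.
\end{equation}
We write $\mathcal M(v,y)=\int_0^\infty e^{-\lambda t}\mu\,dt$.

Second, let a particle start at distance $\ell$ with velocity $v$, counted positive away from the boundary. The density of its speed at first arrival, weighted by $e^{-\lambda t}$, is~\cite{MW,B93}
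\begin{equation}\label{eq:A}
\mathcal A(v,y)=y\,\big(\chi_y,\psi_\cdot(v)\big).
\end{equation}

Third, one has the identity~\cite{B93}
\begin{equation}\label{eq:id}
\int_0^\infty\mathcal K(F,G)\,\psi_G(-y)\,dG=\psi_F(y),\qquad y>0 .
\end{equation}

Now let the particle enter $0<x<\ell$ at $x=0$ with speed $v$. Denote by $\mathcal R(v,y)$ and $\mathcal T(v,y)$ the densities of the exit speed at $x=0$ and at $x=\ell$, again weighted by $e^{-\lambda t}$. We reduce their calculation to an integral equation, as Burkhardt did for the decay rate in an interval~\cite{B97}. Put
\[
\hat{\mathcal R}(F)=\int_0^\infty\mathcal R(v,y)\psi_F(y)\,dy,\qquad \hat{\mathcal T}(F)=\int_0^\infty\mathcal T(v,y)\psi_F(y)\,dy .
\]
Since $\psi_G''=(Gy+\lambda)\psi_G$, the processes $e^{-\lambda t-Gx}\psi_G(y)$ and $e^{-\lambda t-G(\ell-x)}\psi_G(-y)$ are bounded martingales up to the exit. Stopping them gives
\begin{gather*}
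\psi_G(v)=\int_0^\infty\mathcal R(v,y)\psi_G(-y)\,dy+e^{-\ell G}\hat{\mathcal T}(G),\\
e^{-\ell G}\psi_G(-v)=e^{-\ell G}\hat{\mathcal R}(G)+\int_0^\infty\mathcal T(v,y)\psi_G(-y)\,dy .
\end{gather*}
We integrate both relations against $\mathcal K(F,G)$ and use \eqref{eq:id}. With $g(F)=\psi_F(-v)-\hat{\mathcal R}(F)$ they become $g=\chi_v+K\hat{\mathcal T}$ and $\hat{\mathcal T}=Kg$. Hence $g=S\chi_v$ and $\hat{\mathcal T}=KS\chi_v$.

Splitting an unconstrained path at its first exit from the interval gives
\[
\mathcal A(-v,y)=\mathcal T(v,y)+\int_0^\infty\mathcal R(v,y')\mathcal A(y',y)\,dy',\qquad
\mathcal M(v,y)=\mathcal R(v,y)+\int_0^\infty\mathcal T(v,y')\mathcal A(y',y)\,dy' .
\]
By \eqref{eq:A} the two integrals are $y(\chi_y,\hat{\mathcal R})$ and $y(\chi_y,\hat{\mathcal T})$. Therefore
\begin{equation}\label{eq:RT}
\mathcal T(v,y)=y\,(\chi_y,S\chi_v),\qquad \mathcal R(v,y)=\mathcal M(v,y)-y\,(\chi_y,KS\chi_v).
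\end{equation}

\subsection{Tumbling time distribution}

Let $u(\lambda)$ be the Laplace transform of the time needed to go from $O$ to $x=a$. The strong Markov property gives
\begin{equation}\label{eq:law}
\langle e^{-\lambda\tau_a}\rangle=\int_0^\infty dv\,\rho_a(v)\int_0^\infty dy\,\big[\mathcal R(v,y)+u(\lambda)\,\mathcal T(v,y)\,h(y)\big],
\end{equation}
where, from \eqref{eq:rho},
\[
\rho_a(v)=-\frac1{\Ai(0)}\frac{d}{dv}\left\{\exp\Big[\frac{av^3}{9(1-a^2)}\Big]\Ai\Big(\frac{v^2}{[6(1-a^2)]^{2/3}}\Big)\right\}.
\]
We claim that
\begin{equation}\label{eq:u}
u(\lambda)=\frac{\displaystyle\int_0^\infty y\,(\chi_y,SE)\,dy}
{\displaystyle\int_0^\infty\Big\{\frac{\sqrt3}{2\,y^{3/2}}\Big[1-(1+2\sqrt\lambda\,y)e^{-2\sqrt\lambda\,y}h(y)\Big]+y\,h(y)\,(\chi_y,KSE)\Big\}dy}\;,
\end{equation}
where the scalar products are evaluated before the integration over $y$. Eqs.~\eqref{eq:law} and \eqref{eq:u} are the result (iii). They give the distribution of $\tau_\phi$ for $a=0$, and that of $\tau_R$ for every threshold.

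The difficulty in deriving \eqref{eq:u} is that the polymer leaves $O$ with zero speed and returns infinitely often. We regularize the motion as follows: whenever it is at $O$ and has not yet reached $x=a$, we reset $y$ to $-\delta$. For this process a renewal argument and the mirror symmetry of the interval give
\begin{equation}\label{eq:udelta}
u_\delta=\frac{\int_0^\infty\mathcal T(\delta,y)\,dy}{1-\int_0^\infty\mathcal R(\delta,y)h(y)\,dy}.
\end{equation}
From \eqref{eq:McK} and $\delta^2-\delta y+y^2\ge3y^2/4$ we have
\begin{equation}\label{eq:small}
\delta^{-1/2}\mu(\delta,y,t)\to\frac{3y^{3/2}}{\pi^{3/2}t^{5/2}}e^{-y^2/t},\qquad
\delta^{-1/2}\mu(\delta,y,t)\le\frac{3y^{3/2}}{\pi^{3/2}t^{5/2}}e^{-3y^2/(4t)} .
\end{equation}
The limit is the law of excursions from rest, which appears in the work of Bertoin~\cite{Ber}. The two marginals of the upper bound are proportional to $t^{-5/4}$ and $y^{-3/2}$.

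We first show that $u_\delta\to u$. Fix a time $t_0$. By \eqref{eq:small}, each reset has a probability at least of order $\delta^{1/2}$ of being the last one before $t_0$. The mean number of resets is thus $O(\delta^{-1/2})$, and their total size has mean $O(\delta^{1/2})$. They form an admissible error $o_2$ in \eqref{eq:approx}, so the regularized paths converge to those of \eqref{eq:limit}. The level $a$ is crossed transversally, so its hitting time converges too.

Next we need $\chi_\delta$ at small $\delta$. By \eqref{eq:id},
\[
\chi_\delta(F)=\psi_F(-\delta)-\psi_F(\delta)+\int_0^\infty\mathcal K(F,G)\big[\psi_G(-\delta)-\psi_G(\delta)\big]dG .
\]
For $\delta\le1$ the first difference is bounded by $C\delta(1+F)^{1/4}$. The bracket is bounded by $CG^{-1/6}\min(1,\delta G^{1/3})$, and $\mathcal K\le1/(2\pi G)$. After the substitution $G=(\zeta/\delta)^3$, dominated convergence gives
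\begin{equation}\label{eq:chi0}
\delta^{-1/2}\chi_\delta\to\frac{3E}{2\pi}\int_0^\infty\zeta^{-3/2}\big[\Ai(-\zeta)-\Ai(\zeta)\big]d\zeta=\frac{\sqrt3}{\pi}E ,
\end{equation}
both pointwise and in norm. To evaluate the integral we used the Mellin transform $\Gamma(j)3^{-(j+2)/3}/\Gamma(\frac{j+2}3)$ of $\Ai(\zeta)$. That of $\Ai(-\zeta)$ has the extra factor $2\cos\frac{\pi(j-1)}3$. At $j=-1/2$ they equal $-2/\sqrt3$ and $0$.

We now divide the numerator and the denominator of \eqref{eq:udelta} by $\delta^{1/2}$. The denominator is the sum of $1-\int\mathcal Mh\,dy$ and $\int(\mathcal M-\mathcal R)h\,dy$. For the first term we use \eqref{eq:small} and the bound $1-e^{-\lambda t}h(y)\le\min(1,\lambda t)+\min(1,Cy)$. Dominated convergence gives
\[
\delta^{-1/2}\iint\mu\,\big(1-e^{-\lambda t}h\big)\,dy\,dt\to\frac3{2\pi}\int_0^\infty\frac{dy}{y^{3/2}}\Big[1-(1+2\sqrt\lambda\,y)e^{-2\sqrt\lambda\,y}h(y)\Big]>0 .
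\]
For the remaining terms, eqs.~\eqref{eq:RT} and \eqref{eq:chi0} give
\[
\delta^{-1/2}\mathcal T\to\frac{\sqrt3}\pi\,y\,(\chi_y,SE),\qquad
\delta^{-1/2}(\mathcal M-\mathcal R)\to\frac{\sqrt3}\pi\,y\,(\chi_y,KSE),
\]
uniformly for bounded $y$.

Large $y$ contribute uniformly little. On the one hand, $0\le\mathcal M-\mathcal R\le\mathcal M\le C\delta^{1/2}y^{-3/2}$. On the other hand, an unconstrained particle that crosses the interval with speed above $Y$ keeps its direction for a further time $Y^2$ with a probability bounded below. Its return time then exceeds $Y^2$, so \eqref{eq:small} implies $\int_Y^\infty\mathcal T\,dy\le C\delta^{1/2}Y^{-1/2}$. We may therefore pass to the limit in \eqref{eq:udelta}, and \eqref{eq:u} follows.

\section{Tumbling time tail in chaotic flows}\label{sec:tail}

We return to arbitrary $\beta\in[0,1)$ and prove (iv). For each $a$ there are positive constants $C_a$ and $c_a$, depending only on $a$ and $\beta$, such that
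\begin{equation}\label{eq:tail}
\mathrm{Prob}(\tau_a>t)=C_a\,e^{-c_at}\,[1+o(1)],\qquad t\to\infty .
\end{equation}
The argument shows that a long sojourn consists of many returns to $O$, rather than of one long flight or taut period.

Consider first a taut period. The substitution $H=e^{y^3/6}\Psi$ turns the equation of sec.~\ref{sec:taut} into $-\Psi''+(y^4/4-y)\Psi=-\lambda\Psi$. With $\Psi(0)=0$ this problem has a discrete spectrum. Its lowest level $\theta_1$ is positive, because $H(0)>0$ for $\lambda\ge0$, and its ground state has no zero in $y>0$. By \eqref{eq:h}, the exponential moment of order $\theta$ of the duration is bounded in $y$ for $\theta<\theta_1$. It diverges at every $y>0$ as $\theta\uparrow\theta_1$.

Consider next a flight in $a<x<1$. Leli\`evre, Ramil and Reygner~\cite{LRR} proved that the semigroup of the random acceleration process, killed on leaving a finite interval, is compact on $L^\infty$ at every positive time. They also showed that it has a strictly positive continuous kernel and decays exponentially in norm. Its Green operator $\mathcal G_0$ is thus compact and has a positive kernel. By the time change of sec.~\ref{sec:limit}, the Green operator of the flight is $\mathcal G=\mathcal G_0w^{-1}$, and it has the same properties.

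The Jentzsch theorem~\cite{Sch} then says that the spectral radius $1/\theta_2$ of $\mathcal G$ is positive and is a simple pole of the resolvent, with a strictly positive residue. By Kac's formula, the exponential moment of the flight time, restricted to exit through a given end, is $\sum_n\theta^n\mathcal G^n\Pi$. Here $\Pi>0$ is the probability of that exit. This moment is bounded for $\theta<\theta_2$ and diverges at every interior starting point as $\theta\uparrow\theta_2$.

Put $\theta_0=\min(\theta_1,\theta_2)$, and let $\mathsf n$ be It\^o's measure of the excursions from $O$. Let $\mathcal F$ be the event that an excursion reaches $x=a$. Let $\zeta$ be the time at which it first reaches $x=a$ or returns to $O$. The process spends zero time at $O$, and $0<\mathsf n[\mathcal F]<\infty$. Since the excursions form a Poisson process,
\begin{equation}\label{eq:ito}
u(\lambda)=\frac{\mathsf n[e^{-\lambda\zeta};\mathcal F]}{\mathsf n[\mathcal F]+\mathsf n[1-e^{-\lambda\zeta};\mathcal F^c]} .
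\end{equation}
Before the time $\zeta$ there is at most one flight, followed by at most one taut period. The bounds above and the Markov property at time $1$ show that the numerator and the denominator are analytic for $\mathrm{Re}\,\lambda>-\theta_0$.

At $\lambda=-\theta$ the denominator has a strictly negative derivative in $\theta$ and is positive at $\theta=0$. It tends to $-\infty$ as $\theta\uparrow\theta_0$. To see this, apply the Markov property when an excursion first reaches $x=(1+a)/2$ and use the divergences found above. The denominator therefore has a unique zero $\theta=c_a$ in $(0,\theta_0)$, and this zero is simple. A returning excursion ends with a taut period, whose duration has a density. Hence the real part of the denominator is positive at all other points of $\mathrm{Re}\,\lambda\ge-c_a$.

As in \eqref{eq:law}, we have $\langle e^{-\lambda\tau_a}\rangle=A_1(\lambda)+A_2(\lambda)u(\lambda)$. The functions $A_1$ and $A_2$ describe the first flight and the first taut period. They are analytic for $\mathrm{Re}\,\lambda>-\theta_0$, and $A_2(-c_a)>0$. The only singularity in $\mathrm{Re}\,\lambda\ge-c_a$ is thus a simple pole at $-c_a$.

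Ikehara's theorem, in its form for nonincreasing functions~\cite{CC}, states that a function whose Laplace transform has this property is asymptotic to a multiple of $e^{-c_at}$. Applied to $\mathrm{Prob}(\tau_a>t)$, it proves \eqref{eq:tail}. For $D=0$, the number $-c_a$ is the first singularity of the analytic continuation of \eqref{eq:u} to negative $\lambda$.

\section{Conclusions}

In strong shear every finitely extensible dumbbell reduces to the same process, made of free flights and taut periods. The elastic law drops out, and the two noises enter only through the time scale $\tau_c$ and the ratio $\beta$. This extends the universality found in Ref.~\cite{PT} from the linear spring to the nonlinear regime $\Wi\gg L/R_0$, where the time scale and the limiting law are different. In this regime the law can be computed. Its mean is explicit and its tail is exponential for every $\beta$, and for thermal noise the whole distribution is known through its Laplace transform.

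The mean angle-based tumbling time is $5.106\,\tau_c$ for thermal noise and $4.976\,\tau_c$ for purely chaotic noise. The fraction of time spent at full extension changes much more, from $0.474$ to $0.384$, and so distinguishes the two mechanisms better.

Several questions are not settled here. We have not computed the full distribution for $0<\beta<1$, a closed form for $c_a$, or the rate of convergence in $s$. The intermediate window $1\ll\Wi\ll L/R_0$, where the linear dumbbell applies, also lies outside our solution, as do chains with internal modes.

\end{document}
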